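\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title{A short proof of the scaling limit\\ of the uniform prudent walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'etr\'elis, Sun and Torri showed that a long prudent path on $\Z^2$, chosen uniformly, travels at positive speed along a random diagonal and has Brownian fluctuations around it. We give a short proof of their result. Up to a reflection, every prudent path consists of a head, an unconstrained sequence of irreducible pieces, and a tail. One identity between geometric series shows that, at an explicit weight per step, the pieces have total weight $1$ while the heads and the tails have finite total weight. The scaling limit then follows from the renewal theorem and dominated convergence. The proof also gives the speed and the covariance in closed form, and the asymptotic number of prudent paths.
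\end{abstract}

\section{Introduction}

Prudent walks are self-avoiding walks that only step in directions where the way ahead is entirely clear. They first appeared in the physics literature \cite{TD87}, and have since been studied by enumerative methods \cite{D05,DG08,B10} and by probabilistic ones \cite{BFV10,PT18,PST17}.

Throughout, a \emph{path} $\pi=(\pi_0,\dots,\pi_L)$ is a nearest-neighbor path in $\Z^2$ with $\pi_0=(0,0)$, and $|\pi|=L$ is its length. It is \emph{prudent} if
\[
\pi_i+k(\pi_{i+1}-\pi_i)\notin\{\pi_0,\dots,\pi_i\}\qquad\text{for all } 0\le i<L \text{ and all integers } k\ge1 .
\]
We write $\Omega_L$ for the set of prudent paths of length $L$ and $\bP_{{\rm unif},L}$ for the uniform law on $\Omega_L$. This law differs from the \emph{kinetic} one, in which the path is grown by successive uniform choices of a legal step.

Beffara, Friedli and Velenik \cite{BFV10} found the scaling limit of the kinetic walk. For the uniform law, Bousquet-M\'elou \cite{B10} analyzed the subclasses of 2-sided and 3-sided paths and found them to be ballistic. P\'etr\'elis and Torri \cite{PT18} proved that general and 2-sided prudent paths have the same exponential growth rate. The scaling limit under $\bP_{{\rm unif},L}$ was then obtained by P\'etr\'elis, Sun and Torri \cite{PST17}. As far as we know, theirs is the only proof so far.

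In this paper we give a simpler proof of the main results of \cite{PST17}. It uses no earlier result on prudent walks. Its only substantial outside inputs are the renewal theorem and Donsker's theorem.

\section{Main results}

\begin{definition}
We extend a path $\pi$ of length $L\ge1$ to real times by linear interpolation, and set $\widetilde\pi^L_t:=\pi_{tL}/L$ for $t\in[0,1]$.
\end{definition}

Let $\vec e_1,\dots,\vec e_4$ be the vectors $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$, and let $M_i$ be the diagonal matrix with $M_i\vec e_1=\vec e_i$. The first result is a law of large numbers.

\begin{theorem}[Ballistic behavior, \cite{PST17}]\label{thm:lln}
There is a constant $c>0$ such that, for all $\varepsilon>0$,
\[
\bP_{{\rm unif},L}\Big(\min_{1\le i\le4}\ \sup_{t\in[0,1]}\big|\widetilde\pi^L_t-ct\,\vec e_i\big|\le\varepsilon\Big)\longrightarrow1\qquad\text{as }L\to\infty .
\]
\end{theorem}

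The second result describes the fluctuations. Put $\sigma_L=i$ if $\pi_L$ belongs to the open quadrant containing $\vec e_i$. Put $\sigma_L=0$ if $\pi_L$ is on an axis, with the convention $\vec e_0=0$.

\begin{theorem}[Invariance principle, \cite{PST17}]\label{thm:clt}
Under $\bP_{{\rm unif},L}$, as $L\to\infty$,
\[
\Big(\sigma_L,\ \big(\sqrt L\,(\widetilde\pi^L_t-ct\,\vec e_{\sigma_L})\big)_{t\in[0,1]}\Big)\ \Rightarrow\ \big(\sigma,\ (M_\sigma B_t)_{t\in[0,1]}\big)
\]
for the uniform topology. Here $\sigma$ is uniform on $\{1,2,3,4\}$, and $B$ is an independent planar Brownian motion with the non-degenerate covariance matrix $\Sigma$ of \eqref{eq:cSigma}.
\end{theorem}

\begin{remark}\label{rem:reflect}
In \cite[Theorem 2.3]{PST17} (we refer to the arXiv version) the limit is written as $B$. The reflection $M_\sigma$ has to be understood there. Indeed, the law of the fluctuation process is invariant under $M_2$, whereas that of $B$ is not, because $\Sigma_{12}\neq0$; see Section \ref{sec:const}.
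\end{remark}

Both theorems are proved by giving each step the weight $z$, where $z$ is the root in $(0,1)$ of
\begin{equation}\label{eq:z}
1-2z-2z^2+2z^3=0 .
\end{equation}
The left side is decreasing on $(0,1)$ and changes sign between $0.40$ and $0.41$. We set
\[
q:=2z<1,\qquad w(A):=\sum_{\pi\in A}z^{|\pi|}\quad\text{for a set $A$ of paths.}
\]
The one computation we need is Lemma \ref{lem:weight}: partially directed paths that stay on one side of their starting line and end at distance $x$ from it have total weight exactly $q^x$. We use it three times. Taking $x=0$ normalizes a renewal process. Summing over $x$ controls the end of a prudent path. Taking for $x$ the width of the range controls its beginning. As a by-product we get
\begin{equation}\label{eq:count}
|\Omega_L|\sim\kappa\,z^{-L}\qquad\text{for some }\kappa\in(0,\infty),
\end{equation}
as predicted numerically in \cite{DG08}.

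Several ingredients come from earlier work. The excursions of Section \ref{sec:exc} are those of \cite{BFV10}. From \cite{PST17} we keep the passage to a renewal process, and the observation that the growth of the range makes crossings summably expensive. The numbers $z$ and $2z$ come from the enumeration of 2-sided paths \cite{D05,B10}, and Lemma \ref{lem:weight} is a direct form of the kernel method computation in \cite[Section 3]{B10}. Irreducible pieces of total weight $1$ go back to Kesten \cite{K63}, and factorizations with two boundary terms are standard in Ornstein--Zernike theory, see e.g.\ \cite{IV08}.

The simplification has two sources. First, our factorization is exact: any sequence of pieces may follow any head. We therefore never compare excursions in a slab with free ones. In \cite{PST17} that comparison takes a truncation coupling, two path transformations (Lemmas 4.1 and 4.2 there) and three estimates on logarithmic scales (Lemmas 5.1--5.3 there). Second, the formula $q^x$ is checked in a few lines, and it replaces the effective random walk and the martingale argument of \cite[Lemma 3.4]{PST17}.

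\subsection{Organization of the paper}
Section \ref{sec:two} introduces the pieces and proves an invariance principle for their concatenations. Section \ref{sec:gen} is deterministic and factorizes general prudent paths. Section \ref{sec:proof} proves Theorems \ref{thm:lln} and \ref{thm:clt}. It ends with the values of $c$ and $\Sigma$, which the proofs do not need.

\section{Two-sided paths built from irreducible pieces}\label{sec:two}

We identify a path with its sequence of steps, and write $\omega\omega'$ for the concatenation of $\omega$ and $\omega'$.

\subsection{Coding of partially directed paths}

A \emph{code} is a sequence $(x_1,\dots,x_n)$ of non-negative integers with $n\ge1$. We set $x_0=0$ and say that the code \emph{ends at} $x_n$. The \emph{eastward path} with this code makes, for $j=1,\dots,n$ in turn, one east step followed by a vertical run from level $-x_{j-1}$ to level $-x_j$. Its mirror image in the main diagonal is the \emph{northward path} with this code. The length of the code is the length $\sum_{j=1}^n(1+|x_j-x_{j-1}|)$ of these paths, and its weight is $z$ to that power. The code is \emph{irreducible} if $x_j\ge1$ for $1\le j<n$.

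\begin{lemma}\label{lem:weight}
For each $x\ge0$, the irreducible codes ending at $x$ have total weight $q^x/2$, and all the codes ending at $x$ have total weight $q^x$.
\end{lemma}

\begin{proof}
Let $\beta(s):=\sum_{y\in\Z}s^{1+|y|}=s(1+s)/(1-s)$. For $0<s\le0.41$ we have $\beta(s)<1$, so summing freely over the increments $x_j-x_{j-1}$ gives
\begin{equation}\label{eq:gap}
\sum_{\text{codes}}s^{\text{length}}\le\sum_{n\ge1}\beta(s)^n<\infty .
\end{equation}
In particular, the total weight $f(x)$ of the irreducible codes ending at $x$ is bounded in $x$. Removing the last entry of a code shows that
\begin{equation}\label{eq:f}
f(x)=z^{1+x}+\sum_{y\ge1}f(y)\,z^{1+|x-y|},\qquad x\ge0 .
\end{equation}
This equation has only one bounded solution, since the difference $g$ of two of them satisfies $\|g\|_\infty\le\beta(z)\|g\|_\infty$. Now $z/q=1/2$, so for $x\ge0$
\[
\sum_{y\le0}q^yz^{1+|x-y|}=2z^{1+x}
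\qquad\text{and}\qquad
\sum_{y\in\Z}q^yz^{1+|x-y|}=q^xz\Big(\frac1{1-2z^2}+1\Big)=q^x,
\]
where the last equality is \eqref{eq:z}. Subtracting the first identity from the second, we see that $q^x/2$ solves \eqref{eq:f}. Hence $f(x)=q^x/2$.

Finally, cut an arbitrary code ending at $x$ after each zero among $x_1,\dots,x_{n-1}$. It splits into $j\ge0$ irreducible codes ending at $0$ and one irreducible code ending at $x$. This is a bijection, so the total weight is $\sum_{j\ge0}2^{-j}q^x/2=q^x$.
\end{proof}

\subsection{Representation by a renewal process}

A \emph{leg} is an eastward or northward path whose code is irreducible. A \emph{piece} is a leg whose code ends at $0$. A \emph{tail} is either the empty path or a leg that is not a piece. Let $\cP$ and $\cT$ be the sets of pieces and of tails. Each irreducible code gives two legs, so by Lemma \ref{lem:weight}
\begin{equation}\label{eq:PT}
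w(\cP)=1,\qquad w(\cT)=1+\sum_{x\ge1}q^x=\frac1{1-q}.
\end{equation}

Thus $\bP(b):=z^{|b|}$ is a probability law on $\cP$. Let $T$ be the length of a piece with this law, and let $N$ be the number of entries of its code. Its displacement $D$ equals $(N,0)$ or $(0,N)$, according to a fair coin independent of $(N,T)$. By \eqref{eq:gap} with $s=0.41>z$, the variable $T$ has an exponential moment. Define
\begin{equation}\label{eq:cSigma}
m:=\bE[T],\qquad c:=\frac{\bE[N]}{2m},\qquad \xi:=D-cT\vec e_1,\qquad \Sigma:=\frac1m\,\bE\big[\xi\xi^{\mathsf T}\big].
\end{equation}
Then $\bE[\xi]=0$. Moreover $0<c<1/2$, because $1\le N\le T$ and $N<T$ for the code $(1,0)$. The two pieces of length one give $\xi$ the values $(1-c,-c)$ and $(-c,1-c)$, whose determinant is $1-2c\ne0$. Hence $\Sigma$ is non-degenerate. From now on $B$ is a centered Brownian motion with covariance matrix $\Sigma$.

\subsection{Scaling limit of a concatenation of pieces}

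For a path $\gamma$ of length $n\ge1$, set
\[
\bar\gamma(s):=\gamma_s-cs\,\vec e_1\quad(0\le s\le n),\qquad Z(\gamma):=\big(n^{-1/2}\,\bar\gamma(tn)\big)_{t\in[0,1]}.
\]
Note that $\bar\gamma$ is $2$-Lipschitz. A \emph{test function} is a bounded Lipschitz function on $C([0,1],\R^2)$.

\begin{proposition}\label{prop:free}
For every test function $F$,
\begin{equation}\label{eq:free}
z^n\sum_{k\ge1}\ \sum_{\substack{b_1,\dots,b_k\in\cP\\ |b_1|+\dots+|b_k|=n}}F\big(Z(b_1\cdots b_k)\big)\ \longrightarrow\ \frac{\bE[F(B)]}m\qquad\text{as }n\to\infty .
\end{equation}
For $F=1$, the left side is at most $1$ for every $n$.
\end{proposition}

We use two classical facts.
\begin{itemize}
\item \emph{Renewal theorem} \cite[Chapter XIII]{F68}. Let $S_k$ be the partial sums of i.i.d.\ positive integers with mean $m<\infty$, which equal $1$ with positive probability. Then $u_n:=\bP(\exists k\ge0:S_k=n)\to1/m$.
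\item \emph{Donsker's theorem with a random time change} \cite[Section 14]{Bil99}. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ centered vectors with covariance matrix $m\Sigma$. Let $\nu_n:[0,1]\to\{0,\dots,n\}$ be random non-decreasing right-continuous functions such that $\sup_t|\nu_n(t)/n-t/m|\to0$ in probability. Then $\big(n^{-1/2}\sum_{k\le\nu_n(t)}\xi_k\big)_{t\in[0,1]}\Rightarrow B$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Let $Y=b_1b_2\cdots$ be a concatenation of i.i.d.\ pieces with law $\bP$. Let $(T_k,\xi_k)$ be the variables attached to $b_k$, and let $S_k=T_1+\dots+T_k$. Write $Z_n$ for $Z$ applied to the first $n$ steps of $Y$, and $A_n:=\{\exists k:S_k=n\}$. The left side of \eqref{eq:free} equals $\bE[F(Z_n);A_n]$, which proves the last claim.

We first ignore $A_n$. Let $\nu_n(t):=\max\{k:S_k\le tn\}$. By the strong law of large numbers, $\nu_n(t)/n\to t/m$ uniformly in $t$, almost surely. Since $\bE[T^2]<\infty$,
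\[
\sup_{t\in[0,1]}\Big|Z_n(t)-n^{-1/2}\sum_{k\le\nu_n(t)}\xi_k\Big|\le 2n^{-1/2}\max_{k\le n+1}T_k\longrightarrow0\quad\text{in probability}.
\]
Hence $Z_n\Rightarrow B$.

Now take $k=\lfloor(n-n^{2/3})/m\rfloor$. By Chebyshev's inequality, $(n-S_k)/n^{2/3}\to1$ in probability. The stopped process $Z_n'(t):=Z_n(t\wedge(S_k/n))$ depends only on $b_1,\dots,b_k$. Since $(Z_n)$ is tight in $C([0,1],\R^2)$ and $S_k/n\to1$, we have $\|Z_n-Z_n'\|_\infty\to0$ in probability. Conditioning on $b_1,\dots,b_k$ therefore gives
\[
\bE[F(Z_n);A_n]=\bE\big[F(Z_n')\,u_{n-S_k}\,;\,S_k\le n\big]+o(1).
\]
The factor $u_{n-S_k}$ is at most $1$, and it tends to $1/m$ in probability by the renewal theorem. As $Z_n'\Rightarrow B$, this proves \eqref{eq:free}.
\end{proof}

\section{General prudent paths}\label{sec:gen}

The \emph{box} of a path is the smallest rectangle with sides parallel to the axes that contains it. It may be a segment or a point. A step is \emph{inflating} if it leaves the box of the preceding part of the path.

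\subsection{Decomposition into excursions}\label{sec:exc}

Let $\pi$ be a non-empty prudent path. Its first step is inflating. Cut $\pi$ just before each inflating step that is perpendicular to the previous inflating step. The resulting subpaths are the \emph{excursions} of $\pi$, and the \emph{direction} of an excursion is that of its first step. In the box of the path preceding the $i$-th excursion, let $R_i$ be the length of the sides perpendicular to the direction of that excursion.

\begin{lemma}\label{lem:exc}
The excursions of a prudent path have the following properties.
\begin{enumerate}
\item[(a)] The $i$-th excursion starts at a corner of the current box. After one of the maps $M_1,\dots,M_4$ is applied to $\pi$, this is the north-east corner and the excursion is an eastward or northward path, with a code whose entries lie in $\{0,\dots,R_i\}$.
\item[(b)] If the $i$-th excursion ends at a corner of the current box, then its code ends at $0$ or at $R_i$. This applies to every excursion except possibly the last.
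\item[(c)] $R_i$ is determined by the first $i-1$ codes, and $R_i\ge\lfloor i/2\rfloor$.
\item[(d)] At most $8$ prudent paths have a given sequence of codes.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an inflating step, say to the east. It enters a new column. Every row of the old box contains a visited site, and that site lies west of the new column. So no west step is allowed while the path stays in these rows. Until its next inflating step, the path can therefore only make a straight run along the east side of its box. That next inflating step is either another east step, or a vertical step taken from an end of the east side.

This proves (a) and (b): the code lists the distances from the ends of the successive runs to the line containing the first step of the excursion. It also shows that horizontal and vertical directions alternate, and that an excursion whose code has $n$ entries extends the box by $n\ge1$ in its own direction only. Hence $R_i$ is the total number of entries in the codes with indices $i-1,i-3,\dots$, which gives (c).

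For (d), a path is determined by the directions and the codes of its excursions. There are $4$ choices for the first direction and $2$ for the second. From then on the box has positive width and height. Each of its corners then has exactly one horizontal and one vertical inflating step, so all further directions are forced.
\end{proof}

\subsection{Factorization into a head, pieces and a tail}

Let $\cC$ be the set of prudent paths that end at the north-east corner of their box, including the empty path. A \emph{head} is a path in $\cC$ that cannot be written as $\omega b$ with $\omega\in\cC$ and $b\in\cP$. Let $\cH$ be the set of heads. Let $\cD_L$ be the set of paths of length $L$ of the form
\begin{equation}\label{eq:fact}
\pi=h\,b_1\cdots b_k\,\tau,\qquad h\in\cH,\quad k\ge0,\quad b_1,\dots,b_k\in\cP,\quad\tau\in\cT .
\end{equation}
No condition links the factors. In particular, an eastward piece may dip below the bottom of the box of the path before it.

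\begin{lemma}\label{lem:fact}
Each path in $\cD_L$ has exactly one factorization \eqref{eq:fact}, and
\begin{equation}\label{eq:cover}
\Omega_L=\bigcup_{i=1}^4M_i\cD_L,\qquad L\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega\in\cC$ and let $\ell$ be a leg, say eastward. In $\omega\ell$, each east step of $\ell$ enters a column to the east of all visited sites, and is followed by a straight run in that column. So $\omega\ell$ is prudent. The leg starts at the top of the box and never rises above it, so $\omega\ell\in\cC$ if and only if $\ell$ is a piece. By induction $\cD_L\subset\Omega_L$, and hence $M_i\cD_L\subset\Omega_L$ for each $i$.

Conversely, let $\pi\in\Omega_L$. Apply Lemma \ref{lem:exc}(a) to its last excursion. For some $i$, the path $M_i\pi$ is a path $\omega\in\cC$ followed by an eastward or northward path. Cutting the code of the latter after each zero writes it as a sequence of pieces followed by a tail. By induction on its length, $\omega$ is a head followed by a sequence of pieces. Thus $M_i\pi\in\cD_L$, which proves \eqref{eq:cover}.

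For uniqueness, call $t$ a \emph{cut time} of $\pi$ if $(\pi_0,\dots,\pi_t)\in\cC$ and the next step, if there is one, goes north or east. In \eqref{eq:fact}, the times $|hb_1\cdots b_j|$, $0\le j\le k$, are cut times. There is no other cut time after $|h|$. Indeed, strictly between its endpoints, an eastward leg is at the top of the box only just after its first step, and then it steps south. Northward legs are symmetric, and a non-empty tail does not end at the north-east corner.

So $\tau$ is the part of $\pi$ after its last cut time, and $b_k,b_{k-1},\dots$ are the parts between consecutive cut times, read backwards. Two factorizations of $\pi$ can thus differ only in the value of $k$. If they did, one head would be the other head followed by at least one piece, contrary to the definition of a head.
\end{proof}

\section{Proof of Theorems \ref{thm:lln} and \ref{thm:clt}}\label{sec:proof}

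The weights of the pieces and of the tails are given by \eqref{eq:PT}. It remains to control the heads.

\begin{lemma}\label{lem:head}
We have $1\le w(\cH)<\infty$.
\end{lemma}

We first deduce the theorems from this lemma, and prove the lemma in Section \ref{sec:head}.

\subsection{Proof of the theorems}

Let $F$ be a test function. By the uniqueness in Lemma \ref{lem:fact},
\begin{equation}\label{eq:sum}
z^L\sum_{\pi\in\cD_L}F(Z(\pi))=\sum_{h\in\cH,\ \tau\in\cT}z^{|h|+|\tau|}\,
\Bigg[z^n\sum_{k\ge0}\ \sum_{\substack{b_1,\dots,b_k\in\cP\\|b_1|+\dots+|b_k|=n}}F\big(Z(hb_1\cdots b_k\tau)\big)\Bigg],
\end{equation}
where $n:=L-d$ and $d:=|h|+|\tau|$. The bracket is zero if $n<0$, and by the last claim of Proposition \ref{prop:free} its absolute value never exceeds $\|F\|_\infty$.

Fix $h$ and $\tau$, and let $\pi=h\gamma\tau$ with $|\gamma|=n\ge1$. We have $\bar\gamma(tn)=\bar\pi(|h|+tn)-\bar\pi(|h|)$, and the times $tL$ and $|h|+tn$ differ by at most $d$. The Lipschitz bound gives $|\bar\pi(tL)-\bar\gamma(tn)|\le4d$ and $|\bar\gamma(tn)|\le2n$. Therefore
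\[
\|Z(\pi)-Z(\gamma)\|_\infty\le\frac{4d}{\sqrt L}+2n\Big(\frac1{\sqrt n}-\frac1{\sqrt L}\Big)\le\frac{6d}{\sqrt L}.
\]
By Proposition \ref{prop:free}, the bracket in \eqref{eq:sum} thus tends to $\bE[F(B)]/m$ as $L\to\infty$. In view of \eqref{eq:PT} and Lemma \ref{lem:head}, dominated convergence yields
\begin{equation}\label{eq:lim}
z^L\sum_{\pi\in\cD_L}F(Z(\pi))\ \longrightarrow\ \kappa_0\,\bE[F(B)],\qquad \kappa_0:=\frac{w(\cH)}{m(1-q)}\in(0,\infty).
\end{equation}
In other words, $z^L|\cD_L|\to\kappa_0$, and $Z(\pi)\Rightarrow B$ under the uniform law on $\cD_L$.

This convergence also shows that the four sets in \eqref{eq:cover} hardly overlap. Let $\cN_L$ be the set of paths in $\cD_L$ that end outside the open first quadrant. Under the uniform law on $\cD_L$ we have $\pi_L/L\to c\,\vec e_1$ in probability, so $z^L|\cN_L|\to0$. By \eqref{eq:cover}, a path in $\Omega_L\setminus\bigcup_jM_j\cN_L$ has $\sigma_L\neq0$, and it lies in $M_i\cD_L$ if and only if $\sigma_L=i$. Consequently $z^L|\{\pi\in\Omega_L:\sigma_L=0\}|\to0$, and for $1\le i\le4$
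\[
z^L\!\!\sum_{\pi\in\Omega_L:\ \sigma_L=i}\!\! F\Big(\big(\sqrt L(\widetilde\pi^L_t-ct\,\vec e_i)\big)_{t\in[0,1]}\Big)
=z^L\sum_{\pi\in\cD_L}F\big(M_iZ(\pi)\big)+o(1)\ \longrightarrow\ \kappa_0\,\bE[F(M_iB)].
\]
Taking $F=1$ and summing over $i$ gives \eqref{eq:count} with $\kappa=4\kappa_0$. Dividing the last display by $z^L|\Omega_L|$ then gives Theorem \ref{thm:clt}. In particular $\sqrt L\,\sup_t|\widetilde\pi^L_t-ct\,\vec e_{\sigma_L}|$ is tight and $\bP_{{\rm unif},L}(\sigma_L=0)\to0$, which implies Theorem \ref{thm:lln}.\qed

\subsection{Proof of Lemma \ref{lem:head}}\label{sec:head}

The empty path is a head, so $w(\cH)\ge1$. Let $h$ be a head with $k\ge1$ excursions. Since $h$ ends at a corner, Lemma \ref{lem:exc}(b) shows that its $i$-th code ends at $0$ or at $R_i$ for every $i\le k$.

We claim that the last code does not end at $0$. The last excursion ends on the side of the box that it has pushed outwards, and $h$ ends at the north-east corner. So its direction is east or north, say east. If its code ended at $0$, it would start at the height at which it ends, hence at the north-east corner of the preceding box. It would then be a non-empty sequence of pieces appended to a path in $\cC$, and $h$ would not be a head.

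Thus the last code ends at $R_k$. We now sum over the codes, from the last to the first. By Lemmas \ref{lem:weight} and \ref{lem:exc}(c), whatever the earlier codes are, the choices for the $k$-th code have total weight at most $q^{R_k}\le q^{\lfloor k/2\rfloor}$. Likewise, for $i<k$, the choices for the $i$-th code have total weight at most $1+q^{\lfloor i/2\rfloor}$. With Lemma \ref{lem:exc}(d) we obtain
\[
w(\cH)\le1+8\sum_{k\ge1}q^{\lfloor k/2\rfloor}\prod_{i\ge1}\big(1+q^{\lfloor i/2\rfloor}\big),
\]
which is finite because $q<1$.\qed

\subsection{Values of the constants}\label{sec:const}

The proofs are now complete. We finish by computing $c$ and $\Sigma$, which justifies Remark \ref{rem:reflect}. The coordinates of $\xi$ have sum $N-2cT$ and difference $\pm N$, with an independent fair sign. Hence
\[
\Sigma=\frac14\begin{pmatrix}v_++v_-&v_+-v_-\\ v_+-v_-&v_++v_-\end{pmatrix},\qquad v_+:=\frac{\bE[(N-2cT)^2]}m,\quad v_-:=\frac{\bE[N^2]}m .
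\]
For $(s,r)$ near $(z,q)$, let
\[
a=a(s,r):=\frac{(1-sr)(1-s/r)}{s(1-s^2)},\qquad\text{so that}\qquad\sum_{y\in\Z}a\,s^{1+|y|}r^y=1\quad\text{and}\quad a(z,q)=1 .
\]
The proof of Lemma \ref{lem:weight}, with $a\,s^{1+|x-y|}$ in place of $z^{1+|x-y|}$, gives $f(x)=(1-s/r)r^x$. At $x=0$ this reads
\begin{equation}\label{eq:mgf}
\bE\big[(s/z)^T\,a(s,r)^N\big]=2(1-s/r).
\end{equation}

First take $s=ze^u$ and $r=2s$, and put $\theta(u):=\log a(s,2s)$. Then $\bE[e^{uT+\theta(u)N}]=1$. Differentiating once and twice at $u=0$ gives $2c=-1/\theta'(0)$ and $v_+=-(2c)^3\theta''(0)$. Using \eqref{eq:z},
\begin{align*}
-\theta'(0)&=1+\frac{4z^2}{1-2z^2}-\frac{2z^2}{1-z^2}=\frac{1+3z}{1+z},\\
-\theta''(0)&=\frac{8z^2}{(1-2z^2)^2}-\frac{4z^2}{(1-z^2)^2}=\frac{4z}{1-z^2}.
\end{align*}
Next take $s=z$ and $r=z/g$. Then $a=2(1+z^2-g-z^2/g)/(1-2z^2)$, and \eqref{eq:mgf} becomes $\bE[a^N]=2(1-g)$. Differentiating twice in $g$ at $g=1/2$ gives $\bE[N^2]/\bE[N]=1-a''/(a')^2=(1-4z^2)^{-2}$. Altogether,
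\[
c=\frac{1+z}{2(1+3z)}\approx0.318,\qquad v_+=\frac{32\,c^3z}{1-z^2}\approx0.493,\qquad v_-=\frac{2c}{(1-4z^2)^2}\approx5.177 .
\]
In particular $\Sigma_{12}<0$. These values agree with those found in \cite[Proposition 6]{B10} for the endpoint of a 2-sided path.

They are also the constants of \cite{PST17}. The excursion law used there gives each code ending at $0$ the probability $s^{\text{length}}$, with $s$ fixed by normalization, so $s=z$ by Lemma \ref{lem:weight}. Such an excursion consists, with probability $2^{-j}$, of $j\ge1$ independent pieces with a common direction. Wald's identities then turn the formulas of \cite[Section 3.4]{PST17} into \eqref{eq:cSigma}.

\end{document}
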